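\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\allowdisplaybreaks

\begin{document}

\title{Long-time behavior of self-interacting diffusions\\ with a general symmetric interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a diffusion whose drift is generated by its own normalized occupation measure $\mu_t$ through a bounded symmetric kernel $V$ of class $C^2$. The state space is a compact Riemannian manifold, or $\mathbb{R}^d$ with a confining potential. Bena\"im and Raimond showed that $\mu_t$ converges when the associated free energy has isolated critical points. We prove that $\mu_t$ converges almost surely for every such $V$, without genericity, convexity or analyticity assumptions. The limit is almost surely a critical point with nonnegative Hessian, and every local minimizer lies in the support of its law. We also establish a dichotomy for the speed of convergence: almost surely, the error decays like a power of $t$ if the limit is of Morse--Bott type, and otherwise it lies between $c/\log t$ and $C(\log t)^{-\sigma}$. The proofs combine a {\L}ojasiewicz--Simon inequality for nonlocal free energies with a comparison of two independent copies of the process.
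\end{abstract}

\section{Introduction}

This paper is concerned with the self-interacting diffusion
\begin{equation}\label{SID}
\begin{cases}
\mathrm{d}X_t=\sqrt2\dd B_t-\nabla U(X_t)\dd t-\nabla (V\mu_t)(X_t)\dd t,& t>T,\\[1mm]
\displaystyle \mu_t=\frac1t\Big(T\mu+\int_T^t\delta_{X_r}\dd r\Big),& t\ge T,
\end{cases}
\end{equation}
subject to the initial condition $X_T=x$. The state space $M$ is a compact Riemannian manifold or $\mathbb{R}^d$, and $B$ is a Brownian motion on $M$. The probability measure $\mu$ records the history before time $T$. The function $U$ is an external potential, and
\[
V\mu_t(x)=\int_M V(x,y)\,\mu_t(\mathrm{d}y)
\]
is the potential created by the past of the trajectory. Thus \eqref{SID} is a continuous model of reinforcement, akin to the vertex-reinforced random walk \cite{Pe92}. It is also used to sample stationary states of McKean--Vlasov equations with a single particle \cite{DJL,DRSW}.

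Let $\lambda=e^{-U}\mathrm{d}x$. If $\mu_t$ were frozen at a measure $\mu$, the process would be reversible with respect to $(\Pi\mu)\lambda$, where
\begin{equation}\label{Pi}
\Pi\mu=\frac{e^{-V\mu}}{\int_M e^{-V\mu}\dd\lambda}.
\end{equation}
When $V$ is symmetric, the fixed points of $\Pi$ are the critical points of the free energy
\begin{equation}\label{J}
J(f)=\int_M f\log f\dd\lambda+\frac12\int_M\int_M V(x,y)f(x)f(y)\,\lambda(\mathrm{d}x)\lambda(\mathrm{d}y)
\end{equation}
on probability densities. The basic question about \eqref{SID} is whether $\mu_t$ has a limit.

The model was introduced on compact manifolds by Bena\"im, Ledoux and Raimond \cite{BLR}. They related the limit set of $\mu_t$ to a deterministic flow, proved convergence for explicit kernels on spheres, and found non-symmetric kernels for which $\mu_t$ does not converge. The closest earlier work is that of Bena\"im and Raimond \cite{BR05} on symmetric kernels. They proved that the limit set is almost surely a connected set of critical points of $J$. Hence $\mu_t$ converges if the critical points are isolated, which they showed to be true for generic $V$ and for positive definite $V$. They also proved that nondegenerate local minimizers are reached with positive probability and, under a further hypothesis on $V$, that nondegenerate saddles are avoided. Central limit theorems in the nondegenerate setting are given in \cite{BR11}. On $\mathbb{R}^d$, the dynamical approach was developed in \cite{Ku}, and convergence was obtained under convexity or monotonicity conditions in \cite{KK,DJL}.

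These results leave open whether symmetry of $V$ alone forces convergence, and we know of no later work that answers this question. The non-generic kernels include the usual ones. For example, if $U$ is constant and $V(x,y)$ depends only on $x-y$ on a torus, or only on the distance on a sphere, then no non-uniform critical point is isolated. Degenerate critical points also occur at continuous phase transitions.

We answer the question affirmatively, and we describe both the limit and the speed of convergence.
\begin{itemize}
\item[(1)] \textbf{Convergence to a single equilibrium.} The measure $\mu_t$ converges almost surely, at least at a logarithmic rate (Theorem \ref{convergence}). The idea comes from the study of the nonlocal Cahn--Hilliard equation by Lv and Wu \cite{LW}, which builds on \cite{GG,GaGr}. There the free energy is a convex analytic entropy plus a compact quadratic form. Once the trajectory is separated from the singularities of the entropy, a {\L}ojasiewicz--Simon inequality holds in $L^2$ with no analyticity of the kernel, and a smoothing property upgrades the convergence to $L^\infty$. The functional \eqref{J} has the same structure. In general $J(\mu_t)=+\infty$, so we apply the method to an auxiliary density that shadows $\mu_t$ and is separated from $0$ and $+\infty$.

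\item[(2)] \textbf{Selection of the limit.} Almost surely the Hessian of $J$ at the limit is nonnegative, although the unstable critical points may form an uncountable and degenerate set. Conversely, every local minimizer belongs to the support of the law of the limit (Theorem \ref{selection}). For the first assertion we restart the process twice, independently, from the same state. If both copies remain near a saddle, then one component of their noises must almost cancel, and the probability of this is bounded away from $1$.

\item[(3)] \textbf{Rate of convergence.} Almost surely, the convergence is polynomial if and only if the limit is of Morse--Bott type. Otherwise it is no faster than $1/\log t$ (Theorem \ref{rate}). A deterministic gradient flow can reach a degenerate point quickly along exceptional trajectories. The comparison of two copies shows that the noise rules these out.
\end{itemize}

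Several tools are borrowed. The averaging through a Poisson equation is from \cite{BLR}, and the use of $J$ as a Lyapunov function is from \cite{BR05}. Lemma \ref{LS} is a version of the inequality of Gajewski and Griepentrog \cite{GG}, and we prove it by Simon's reduction \cite{Si}. {\L}ojasiewicz inequalities have been applied to perturbed gradient flows \cite{CJ}, to finite-dimensional stochastic approximation \cite{Ta,Be}, and to McKean--Vlasov equations \cite{CJS,Mo}. Avoidance of unstable points goes back to \cite{Pe90,BD}, and pairs of trajectories were compared near saddles in \cite{Jin}. The deterministic alternative between fast and slow decay is in the spirit of \cite{AS,MZ}.

\medskip
\noindent\textbf{Outline of the paper.}
Section 2 contains the assumptions and the main results. Section 3 provides the averaging estimates. Convergence, selection and rates are proved in Sections 4, 5 and 6, respectively. The Appendix recalls two theorems of {\L}ojasiewicz and treats the Poisson equation.

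\section{Main Results}

\subsection{Notation and preliminaries}
We write $L^p=L^p(M,\lambda)$ and $\langle f,g\rangle=\int fg\dd\lambda$. The norms of $L^2$ and $L^\infty$ are $\|\cdot\|$ and $\|\cdot\|_\infty$, and
\[
H=\{h\in L^2:\langle h,1\rangle=0\}.
\]
A function $f\in L^1$ is identified with the measure $f\lambda$. For a finite signed measure $\mathfrak m$, we denote its total variation by $\|\mathfrak m\|_{\rm TV}$ and set
\[
\|\mathfrak m\|_{\rm BL}=\sup\{|\mathfrak m(g)|:\ \|g\|_\infty\le1,\ \mathrm{Lip}(g)\le1\}.
\]
The distance $\bd(\mu,\mu')=\|\mu-\mu'\|_{\rm BL}$ metrizes weak convergence on the set $\mathcal P(M)$ of probability measures. We fix $o\in M$ and put $\rho(x)=1+\mathrm{dist}(x,o)$. The letters $c,C$ denote positive constants. They do not depend on the initial data unless we say so, while the constants in almost sure $O(\cdot)$ statements may be random.

\subsection{Problem setting}
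The following assumptions are in force throughout.
\begin{description}
\item[(A1)] $U\in C^2(M)$ is normalized so that $\lambda(M)=1$. Either $M$ is a smooth compact connected $d$-dimensional Riemannian manifold without boundary, or $M=\mathbb{R}^d$ and there are $k_1,k_2>0$ such that
\[
(\nabla U(x)-\nabla U(y))\cdot(x-y)\ge k_1|x-y|^2-k_2|x-y|,\qquad x,y\in\mathbb{R}^d.
\]
\item[(A2)] $V\in C^2(M\times M)$ is symmetric, and $V$ and its first and second derivatives are bounded. We set $a=\sup|V|$.
\end{description}
On $\mathbb{R}^d$, (A1) holds if $U$ is uniformly convex outside a compact set, so $U$ may have several wells.

We take $T\ge1$. An earlier starting time is reduced to this case by conditioning at time $1$. Put
\[
L_\mu=\Delta-\nabla(U+V\mu)\cdot\nabla .
\]
The interaction drift is bounded and adapted. By Girsanov's theorem, \eqref{SID} therefore has a solution that is unique in law, and $(X_t,\mu_t)$ is a time-inhomogeneous Markov process. We denote the law by $\PP=\PP_{T,x,\mu}$ and the filtration by $(\mathcal F_t)$. On bounded time intervals, $\PP$ is equivalent to the law of the $L_{\mu'}$-diffusion started at $x$, for any fixed $\mu'$. On $\mathbb{R}^d$, (A1) gives $L_\mu|x|^2\le C-k_1|x|^2$. Hence, in both geometries,
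\begin{equation}\label{moment}
\sup_{t\ge T}\E\rho(X_t)^2\le C\rho(x)^2,\qquad \langle\rho,1\rangle<+\infty .
\end{equation}

The map $\Pi$ sends $\mathcal P(M)$ into the convex set of separated densities
\[
\D=\{f\in L^2:\ \langle f,1\rangle=1,\ e^{-2a}\le f\le e^{2a}\}.
\]
The functions $\Pi\mu$ are uniformly Lipschitz, so they form a relatively compact subset of $L^2$. From \eqref{Pi} and (A2) we obtain the smoothing estimates
\begin{equation}\label{smooth}
\|\Pi\mu-\Pi\mu'\|_\infty\le C\,\bd(\mu,\mu'),\qquad
\|\Pi\mu-\Pi\mu'\|\le C\|V\mu-V\mu'\| .
\end{equation}
Also, $\bd(f,f')\le\|f-f'\|$ for densities. The critical set
\[
\C=\{f\in\D:\ \Pi f=f\}
\]
is thus compact, and the distances given by $L^2$, $L^\infty$ and $\bd$ are equivalent on it.

For $f\in\C$, we equip $H$ with the equivalent inner product $(h,k)_f=\int hk/f\dd\lambda$ and define
\[
K_f\mathfrak m=f\big(V\mathfrak m-\langle V\mathfrak m,f\rangle\big)\in H,\qquad A_f=I+K_f:H\to H .
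\]
The symmetry of $V$ gives
\begin{equation}\label{dual}
(K_f\mathfrak m,h)_f=\mathfrak m(Vh),\qquad h\in H .
\end{equation}
So $K_f$ is compact and self-adjoint on $H$, and $(A_fh,h)_f=\int h^2/f\dd\lambda+\langle Vh,h\rangle$ is the Hessian of $J$ at $f$. The derivative of $\Pi$ at $f$ is $-K_f$. Consequently, the tangent space at $f$ of any $C^1$ submanifold contained in $\C$ lies in the finite-dimensional space $\ker A_f$. All submanifolds below are embedded.

\begin{definition}
A point $f\in\C$ is \emph{stable} if $A_f\ge0$. It is a \emph{local minimizer} if it minimizes $J$ over an $L^2$-neighborhood of $f$ in $\D$. It is \emph{of Morse--Bott type} if $\C$ contains a $C^1$ submanifold through $f$ of dimension $\dim\ker A_f$. We denote by $\gamma(f)$ the smallest positive point of the spectrum of $A_f$.
\end{definition}
In particular, nondegenerate critical points are of Morse--Bott type.

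\subsection{Statement of results}
The following statements hold for all initial data $(T,x,\mu)$.

\begin{theorem}\label{convergence}
Assume {\rm(A1)} and {\rm(A2)}. There are a constant $\sigma=\sigma(M,U,V)>0$ and a $\C$-valued random variable $f_\infty$ such that, almost surely,
\[
\bd(\mu_t,f_\infty)+\|\Pi\mu_t-f_\infty\|_\infty=O\big((\log t)^{-\sigma}\big)\qquad\text{as }t\to+\infty .
\]
\end{theorem}

\begin{theorem}\label{selection}
Under the same assumptions:
\begin{itemize}
\item[(i)] The limit $f_\infty$ is almost surely stable.
\item[(ii)] If $f_*$ is a local minimizer, then $\PP(\|f_\infty-f_*\|\le\epsilon)>0$ for every $\epsilon>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{rate}
Under the same assumptions, the following holds almost surely.
\begin{itemize}
\item[(i)] If $f_\infty$ is of Morse--Bott type, then $\bd(\mu_t,f_\infty)=O(t^{-c})$ for some random $c>0$.
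\item[(ii)] If $f_\infty$ is not of Morse--Bott type, then $\liminf_{t\to+\infty}(\log t)\,\bd(\mu_t,f_\infty)>0$.
\end{itemize}
Moreover, for each bounded Lipschitz function $g$, almost surely in case {\rm(i)},
\begin{equation}\label{sharp}
\mu_t(g)-\langle f_\infty,g\rangle=O(t^{-c})\qquad\text{for every }c<\min\{1/2,\gamma(f_\infty)\}.
\end{equation}
\end{theorem}

\begin{corollary}\label{atoms}
If $f_*$ is of Morse--Bott type and is not isolated in $\C$, then $\PP(f_\infty=f_*)=0$.
\end{corollary}

\begin{remark}
The slow case occurs. Let $M=\mathbb{R}/2\pi\mathbb{Z}$, let $U$ be constant and let $V(x,y)=-2\cos(x-y)$. A critical point is proportional to $e^{2m\cos(x-x_0)}$, where $m\ge0$ solves $m=I_1(2m)/I_0(2m)$ and $I_0,I_1$ are the modified Bessel functions. Since $I_1(z)/I_0(z)<z/2$ for $z>0$, we have $\C=\{1\}$. On the other hand, $\ker A_1=\mathrm{span}\{\cos,\sin\}$. Hence Theorem \ref{rate}(ii) applies with probability one, and the logarithm in Theorem \ref{convergence} cannot be replaced by a power of $t$.
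\end{remark}

\begin{remark}
Symmetry cannot be dropped from Theorem \ref{convergence}, by the examples in \cite{BLR}. We do not treat unbounded kernels on $\mathbb{R}^d$. Nor do we decide which stable critical points other than local minimizers belong to the support of the law of $f_\infty$.
\end{remark}

\section{Averaging Estimates}

We measure the fluctuations by the signed measure
\[
S_t=\int_T^t(\delta_{X_r}-\Pi\mu_r)\dd r .
\]
Let $Q_\mu g$ be the solution of the Poisson equation $-L_\mu u=g-\langle\Pi\mu,g\rangle$ given by Lemma \ref{poisson}. We put $t_k=T+k$, and $[t]=t_k$ for $t\in[t_k,t_{k+1})$.

\begin{lemma}\label{decomp}
Let $(g_\mu)$ be a measurable family of locally Lipschitz functions such that $\|g_\mu\|_\infty\le1$ and $\|g_\mu-g_{\mu'}\|_\infty\le\|\mu-\mu'\|_{\rm TV}$. Then
\[
\int_T^t\big(g_{\mu_r}(X_r)-\langle\Pi\mu_r,g_{\mu_r}\rangle\big)\dd r=N_t+R_t,
\]
where $N$ is a continuous martingale with $N_T=0$, and
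\[
\frac{\mathrm{d}\langle N\rangle_t}{\mathrm{d}t}=2|\nabla Q_{\mu_{[t]}}g_{\mu_{[t]}}|^2(X_t)\le C,\qquad
(\E R_t^2)^{1/2}\le C\rho(x)\Big(1+\log\frac tT\Big).
\]
In particular, every bounded locally Lipschitz function $g$ satisfies
\begin{equation}\label{second}
\big(\E|S_t(g)|^2\big)^{1/2}\le C\big(1+\rho(x)T^{-1/2}\big)\|g\|_\infty\sqrt t .
\end{equation}
\end{lemma}

\begin{proof}
Set $u_k=Q_{\mu_{t_k}}g_{\mu_{t_k}}$, which is $\mathcal F_{t_k}$-measurable. For $r\in[t_k,t_{k+1}]$, we have $\|\mu_r-\mu_{t_k}\|_{\rm TV}\le2/t_k$. Lemma \ref{poisson} and \eqref{smooth} then give
\[
|u_k|\le C\rho,\qquad |u_{k+1}-u_k|\le\frac{C\rho}{t_k},\qquad
\big|L_{\mu_r}u_k+g_{\mu_r}-\langle\Pi\mu_r,g_{\mu_r}\rangle\big|\le\frac C{t_k}.
\]
Let $t\in[t_n,t_{n+1})$. We apply It\^o's formula to $u_k(X_r)$ on each interval and add the results. Calling $N_t$ the sum of the stochastic integrals, we obtain the decomposition with
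\[
R_t=u_0(x)-u_n(X_t)+\sum_{k<n}(u_{k+1}-u_k)(X_{t_{k+1}})+O\Big(\sum_{k\le n}\frac1{t_k}\Big).
\]
The bound on $R_t$ follows from \eqref{moment}. Finally, \eqref{second} is the case of a constant family, since $1+\log(t/T)\le2\sqrt{t/T}$.
\end{proof}

\begin{lemma}\label{BL}
Let $\kappa=1/(16d+8)$ and $\Xi=\sup_{t\ge T}t^{\kappa-1}\|S_t\|_{\rm BL}$. Then $\E\,\Xi^2\le C\rho(x)$.
\end{lemma}

\begin{proof}
For $\epsilon\in(0,1]$, choose at most $C\epsilon^{-2d}$ smooth functions $\chi_j\ge0$ with supports of diameter at most $\epsilon$, such that $\sum\chi_j\le1$, with equality on $\{\rho\le1/\epsilon\}$. Pick $x_j\in\operatorname{supp}\chi_j$. If $\|g\|_\infty\le1$ and $\mathrm{Lip}(g)\le1$, then $|g-\sum g(x_j)\chi_j|\le2\epsilon\rho$. By \eqref{moment} and \eqref{second},
\[
\E\|S_t\|_{\rm BL}\le C\rho(x)\big(\epsilon^{-2d}t^{1/2}+\epsilon t\big).
\]
The choice $\epsilon=t^{-4\kappa}$ yields $\E\|S_t\|_{\rm BL}\le C\rho(x)t^{1-4\kappa}$.

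The function $t\mapsto\|S_t\|_{\rm BL}$ is $2$-Lipschitz and bounded by $2t$. Hence $\|S_t\|_{\rm BL}^2\le8\int_t^{2t}\|S_r\|_{\rm BL}\dd r$, and therefore
\[
\Xi^2\le32\int_T^{+\infty}\|S_r\|_{\rm BL}\,r^{2\kappa-2}\dd r .
\]
Taking expectations proves the lemma.
\end{proof}

We now introduce the auxiliary density. Choose $\nu_T\in\D$ and set
\begin{equation}\label{nu}
\nu_t=\frac1t\Big(T\nu_T+\int_T^t\Pi\mu_r\dd r\Big),\qquad y(s)=\nu_{Te^s},\qquad F(f)=f-\Pi f .
\end{equation}
Since $\D$ is convex, $\nu_t\in\D$ for all $t$. This is the separation property that we need. Furthermore,
\begin{equation}\label{difference}
t(\mu_t-\nu_t)=T(\mu-\nu_T)+S_t .
\end{equation}
The path $y$ is $C^1$ with values in $L^\infty$ and, with $t=Te^s$, it solves
\begin{equation}\label{ODE}
y'=-F(y)+\mathbf e,\qquad \mathbf e(s)=\Pi\mu_t-\Pi\nu_t .
\end{equation}
From \eqref{smooth} and \eqref{difference}, we infer
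\begin{equation}\label{error}
\|\mathbf e(s)\|+\bd(\mu_t,\nu_t)\le C_0\big(\bd(\mu,\nu_T)+\Xi\, T^{-\kappa}\big)e^{-\kappa s}.
\end{equation}

\section{Convergence to a Single Equilibrium}

\begin{lemma}\label{LS}
For every $f_*\in\C$ there are $\theta\in(0,1/2]$ and $\varpi,C>0$ such that
\begin{equation}\label{LSI}
|J(f)-J(f_*)|^{1-\theta}\le C\|F(f)\|\qquad\text{for all }f\in\D\text{ with }\|f-f_*\|<\varpi .
\end{equation}
If $f_*$ is of Morse--Bott type, one can take $\theta=1/2$. Moreover, $\C$ is a countable union of finite-dimensional analytic submanifolds of $1+H$.
\end{lemma}

\begin{proof}
The operator $V$ is bounded from $L^2$ to $L^\infty$. Hence $\Pi$ and $\log\Pi$ are analytic maps from $1+H$ to $L^\infty$, and $G=J\circ\Pi$ is analytic on $1+H$. Note that $\log\Pi f+Vf$ is constant and that $D\Pi(f)h\in H$. This gives
\[
DG(f)h=\langle V\Pi f+\log\Pi f,D\Pi(f)h\rangle=-\langle VF(f),D\Pi(f)h\rangle ,
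\]
so $\|DG(f)\|\le C\|F(f)\|$ near $f_*$. For $f\in\D$, the same observation gives
\[
J(f)-G(f)=\int_M f\log\frac f{\Pi f}\dd\lambda-\frac12\langle VF(f),F(f)\rangle .
\]
The integral lies between $0$ and $\int(f-\Pi f)^2/\Pi f\dd\lambda$. Thus
\begin{equation}\label{JG}
|J(f)-G(f)|\le C\|F(f)\|^2,\qquad f\in\D .
\end{equation}

Let $A=A_{f_*}=DF(f_*)$, and let $P$ be the $(\cdot,\cdot)_{f_*}$-orthogonal projection onto $\ker A$. Since $A+P$ is invertible, the map $f\mapsto F(f)+P(f-f_*)$ has an analytic local inverse $\Psi$ with $\Psi(0)=f_*$. Define $\Gamma(\xi)=G(\Psi(\xi))$ for small $\xi\in\ker A$.

For $f$ near $f_*$, put $\xi=P(f-f_*)$. Then $f=\Psi(\xi+F(f))$, so $\|f-\Psi(\xi)\|\le C\|F(f)\|$. On the segment joining $f$ and $\Psi(\xi)$, we therefore have $\|DG\|\le C\|F\|\le C\|F(f)\|$. It follows that
\begin{equation}\label{reduce}
|G(f)-\Gamma(\xi)|\le C\|F(f)\|^2,\qquad |\nabla\Gamma(\xi)|\le C\|F(f)\| .
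\end{equation}
We have $\Gamma(0)=J(f_*)$. Lemma \ref{loj}(i), together with \eqref{JG} and \eqref{reduce}, now yields \eqref{LSI}.

Near $f_*$, the set $\C$ is the image under the embedding $\Psi$ of the analytic set
\[
Z=\{\xi\in\ker A:\ P(\Psi(\xi)-f_*)=\xi\}.
\]
By Lemma \ref{loj}(ii) and the compactness of $\C$, this proves the last assertion. If $f_*$ is of Morse--Bott type, then $Z$ contains a neighborhood of $0$ in $\ker A$. In that case $\nabla\Gamma=0$ near $0$, and \eqref{JG}, \eqref{reduce} give \eqref{LSI} with $\theta=1/2$.
\end{proof}

Inequality \eqref{LSI} shows that $J$ is locally constant on $\C$. Hence the same $\theta$ works at all nearby critical points. By compactness, a single exponent $\theta_0\in(0,1/2)$ works at every point of $\C$.

\begin{lemma}\label{deterministic}
Let $y\in C^1([0,+\infty);L^\infty)$ take values in $\D$ and satisfy $\|y'+F(y)\|\le\eta e^{-\kappa s}$ for some $\eta>0$.
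\begin{itemize}
\item[(i)] The path $y(s)$ converges in $L^2$ to some $f_\infty\in\C$. If \eqref{LSI} holds at $f_\infty$ with $\theta<1/2$, then $\|y(s)-f_\infty\|=O(s^{-\theta/(1-2\theta)})$. If it holds with $\theta=1/2$, the convergence is exponential.
\item[(ii)] Let $f_*$ be a local minimizer and $\epsilon>0$. There is $\eta_0=\eta_0(f_*,\epsilon)>0$ such that $\|f_\infty-f_*\|\le\epsilon$ whenever $y(0)=f_*$ and $\eta\le\eta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varepsilon(s)=\eta e^{-\kappa s}$ and $m=\|F(y)\|+\varepsilon$, so that $\|y'\|\le m$. Since $y'\in H$, and since $y$ and $\Pi y$ belong to $\D$,
\[
\frac{\mathrm{d}}{\mathrm{d}s}J(y)=\langle\log y-\log\Pi y,y'\rangle\le-e^{-2a}\|F(y)\|^2+e^{2a}\|F(y)\|\,\varepsilon .
\]
Hence, for a large constant $C_1$, the function $\mathcal E=J(y)+C_1\varepsilon^2$ satisfies $\mathcal E'\le-cm^2<0$.

Let $f_*\in\C$ and $\mathcal E_*=\mathcal E-J(f_*)$. Consider an interval $[s_1,s_2)$ on which $\|y-f_*\|<\varpi$, $\varepsilon\le1$ and $\mathcal E_*>0$. There, \eqref{LSI} and $\theta\le1/2$ give $\mathcal E_*^{1-\theta}\le Cm$. Therefore $-(\mathcal E_*^\theta)'\ge cm$, and
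\begin{equation}\label{length}
\int_{s_1}^{s_2}\|y'\|\dd s\le C\mathcal E_*(s_1)^\theta,\qquad \mathcal E_*'\le-c\,\mathcal E_*^{2-2\theta}.
\end{equation}

(i) As $\mathcal E$ is bounded below, there are $s_n\to+\infty$ with $F(y(s_n))\to0$. The range of $\Pi$ is relatively compact, so a subsequence of $y(s_n)$ converges to some $f_*\in\C$. The functional $J$ is continuous on $\D$. Hence $\mathcal E_*$ decreases strictly to $0$. For large $n$,
\[
\|y(s_n)-f_*\|+C\mathcal E_*(s_n)^\theta<\varpi ,
\]
and \eqref{length} prevents $y$ from leaving the ball of radius $\varpi$ about $f_*$ after time $s_n$. Consequently $y(s)\to f_*$, and $\|y(s)-f_*\|\le C\mathcal E_*(s)^\theta$ for large $s$. Integrating the second inequality in \eqref{length} gives the rates.

(ii) We may assume that $\epsilon<\varpi$ and that $f_*$ minimizes $J$ in the ball of radius $\epsilon$. Then $\mathcal E_*>0$ as long as $y$ stays in that ball. Since $\mathcal E_*(0)=C_1\eta^2$, the length bound in \eqref{length} shows that $y$ never leaves the ball if $\eta$ is small.
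\end{proof}

\noindent\textbf{Proof of Theorem \ref{convergence}.}
Take $\nu_T=1$ in \eqref{nu}. By Lemma \ref{BL}, $\Xi$ is almost surely finite. In view of \eqref{ODE} and \eqref{error}, Lemma \ref{deterministic}(i) applies to almost every path. With $\sigma=\theta_0/(1-2\theta_0)$, we obtain
\[
\bd(\mu_t,f_\infty)\le\bd(\mu_t,\nu_t)+\|\nu_t-f_\infty\|=O\big((\log t)^{-\sigma}\big).
\]
The estimate in $L^\infty$ follows from \eqref{smooth}.\hfill$\square$

\section{Selection of the Limit}

\subsection{Two independent copies}
Part (i) of the next proposition excludes saddles. Part (ii) will be used in Section 6.

\begin{proposition}\label{two}
Let $f_*\in\C$, and let $-\alpha$ be the minimum of the spectrum of $A_{f_*}$.
\begin{itemize}
\item[(i)] If $\alpha>0$, there is $\delta>0$ such that $\PP(\bd(f_\infty,f_*)<\delta)=0$.
\item[(ii)] Suppose that $\alpha=0$. Let $\Sigma\subset\C$ be a $C^1$ submanifold through $f_*$ with $\dim\Sigma<\dim\ker A_{f_*}$, and let $\ell>0$. Then there is $\delta>0$ such that
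\[
\PP\big(f_\infty\in\Sigma,\ \ \bd(f_\infty,f_*)<\delta,\ \ \bd(\mu_t,f_\infty)=O(t^{-2\ell})\big)=0 .
\]
\end{itemize}
\end{proposition}

\begin{proof}
We treat both cases together. Write $A=A_{f_*}$ and $K=K_{f_*}$. In this proof, $(\cdot,\cdot)$ and $|\cdot|$ denote the inner product $(\cdot,\cdot)_{f_*}$ and its norm. The constants may depend on $f_*$, $\Sigma$ and $\ell$, but not on $\delta\in(0,1)$.

Let $P$ be the orthogonal projection onto the eigenspace of $-\alpha$. The rest of the spectrum lies in $[-\alpha+\gamma,+\infty)$ for some $\gamma>0$. Choose a unit vector $v$ in this eigenspace. In case (ii), we choose it orthogonal to the tangent space $\mathcal T\subset\ker A$ of $\Sigma$ at $f_*$. Fix $\beta$ with
\[
\max\{\alpha-\gamma,0\}<\beta<\alpha\ \text{ in case (i)},\qquad -\min\{\gamma,\ell,1/2\}<\beta<0\ \text{ in case (ii)},
\]
and set $|h|_\beta=\int_0^{+\infty}e^{-\beta s}|h(s)|\dd s$ for paths $h$ in $H$. Define the event $\mathcal A_T$ by
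\begin{align*}
&\bd(\mu_t,f_*)\le\delta\ \text{ for all }t\ge T&&\text{in case (i)},\\
&f_\infty\in\Sigma,\quad\bd(f_\infty,f_*)\le\delta,\quad\bd(\mu_t,f_\infty)\le\delta(T/t)^\ell\ \text{ for all }t\ge T&&\text{in case (ii)}.
\end{align*}
We claim that there are $\delta,p>0$ and $T_0$ such that
\begin{equation}\label{claim}
\PP_{T,x,\mu}(\mathcal A_T)^2\le1-p\qquad\text{whenever }T\ge T_0\text{ and }\rho(x)\le T^{1/4}.
\end{equation}
To prove this, take two independent solutions with the same data $(T,x,\mu)$, marked by the superscripts $i=1,2$. With $t=Te^s$, put
\[
h^i(s)=K(\mu^i_t-f_*),\qquad w^i(s)=\frac1tKS^i_t,\qquad w=w^1-w^2 .
\]
We have $|KS_t^i|^2\le C\int|S^i_t(V(\cdot,x'))|^2\lambda(\mathrm{d}x')$. Since $\beta>-1/2$, estimate \eqref{second} gives
\begin{equation}\label{wbound}
\E|w|_\beta\le CT^{-1/2}.
\end{equation}
The relevant component of the noise is
\[
Y=(1+\alpha)\int_0^{+\infty}e^{-\alpha s}(w(s),v)\dd s .
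\]

\medskip
\emph{Step 1. The equation for the difference.}
For bounded $h\in H$, define
\[
\mathcal N(h)=\frac{f_*e^{-h/f_*}}{\langle f_*,e^{-h/f_*}\rangle}-f_*+h .
\]
Then $\Pi\mu^i_t=f_*-h^i+\mathcal N(h^i)$. Direct differentiation shows that $D\mathcal N(0)=0$ and that
\begin{equation}\label{DN}
|(D\mathcal N(h)-D\mathcal N(\tilde h))k|\le C\|h-\tilde h\|_\infty|k|
\end{equation}
for $h,\tilde h$ in bounded subsets of $H\cap L^\infty$. We apply $K$ to the identity
\[
\frac{\mathrm{d}}{\mathrm{d}t}\big(t(\mu^i_t-f_*)-S^i_t\big)=\Pi\mu^i_t-f_*
\]
and pass to the variable $s$. This yields
\[
(h^i-w^i)'=-A(h^i-w^i)-Kw^i+K\mathcal N(h^i).
\]
Put $h^i_\infty=0$ in case (i), and $h^i_\infty=K(f^i_\infty-f_*)$ in case (ii). In both cases $Ah^i_\infty=K\mathcal N(h^i_\infty)$. Set
\[
z_\infty=h^1_\infty-h^2_\infty,\qquad z=h^1-h^2-z_\infty,\qquad\zeta=z-w .
\]
Since the two copies start from the same state, we obtain
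\begin{equation}\label{zeta}
\zeta'=-A\zeta+k,\qquad\zeta(0)=-z_\infty,\qquad k=b-Kw,
\end{equation}
where
\[
b=K\big[\mathcal N(h^1)-\mathcal N(h^2)-\mathcal N(h^1_\infty)+\mathcal N(h^2_\infty)\big].
\]

\medskip
\emph{Step 2. If both copies satisfy $\mathcal A_T$, then $Y$ is small.}
On this event $\|h^i\|_\infty+\|h^i_\infty\|_\infty\le C\delta$. In case (ii) we also have $\|h^i-h^i_\infty\|_\infty\le C\delta e^{-\ell s}$. By the choice of $\beta$, it follows that $|z|_\beta<+\infty$. We write the differences in $b$ as integrals of $D\mathcal N$ along segments. Then \eqref{DN} gives $|b|\le C\delta|z|$ in case (i), and $|b|\le C\delta(|z|+e^{-\ell s}|z_\infty|)$ in case (ii). Thus
\begin{equation}\label{bbound}
|b|_\beta\le C\delta(|z|_\beta+|z_\infty|).
\end{equation}
In particular, $|\zeta|_\beta$ and $|k|_\beta$ are almost surely finite.

By \eqref{zeta},
\[
e^{-\alpha s}P\zeta(s)=-Pz_\infty+\int_0^se^{-\alpha\tau}Pk(\tau)\dd\tau .
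\]
The right-hand side converges as $s\to+\infty$. Its limit must be zero, because $|\zeta|_\beta<+\infty$ and $\beta<\alpha$. Hence
\begin{equation}\label{perron}
Pz_\infty=\int_0^{+\infty}e^{-\alpha s}Pk(s)\dd s,\qquad
P\zeta(s)=-\int_s^{+\infty}e^{\alpha(s-\tau)}Pk(\tau)\dd\tau .
\end{equation}
For the other component, Duhamel's formula gives
\[
|(I-P)\zeta(s)|\le e^{(\alpha-\gamma)s}|z_\infty|+\int_0^se^{(\alpha-\gamma)(s-\tau)}|k(\tau)|\dd\tau .
\]
Since $\alpha-\gamma<\beta<\alpha$, these formulas imply $|\zeta|_\beta\le C(|k|_\beta+|z_\infty|)$.

In case (i), $z_\infty=0$. In case (ii), $z_\infty=K(f^1_\infty-f^2_\infty)$, both $f^i_\infty$ lie on $\Sigma$ within distance $C\delta$ of $f_*$, and $K=-I$ on $\mathcal T$. Therefore
\[
\mathrm{dist}(z_\infty,\mathcal T)\le\omega(\delta)|z_\infty|,
\]
with a deterministic $\omega(\delta)$ that tends to $0$ as $\delta\to0$. For small $\delta$, we conclude in both cases that
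\[
|(z_\infty,v)|\le\omega(\delta)|z_\infty|,\qquad |z_\infty|\le2|Pz_\infty|\le2|k|_\beta ,
\]
where $\omega=0$ in case (i). Together with \eqref{bbound}, this gives
\[
|z|_\beta+|z_\infty|\le C|w|_\beta+C\delta(|z|_\beta+|z_\infty|).
\]
For small $\delta$, the last term can be absorbed. Finally, we take the inner product of the first identity in \eqref{perron} with $v$. Since $Kv=-(1+\alpha)v$, we find
\begin{equation}\label{small}
|Y|\le|(z_\infty,v)|+|b|_\beta\le C(\delta+\omega(\delta))|w|_\beta .
\end{equation}

\medskip
\emph{Step 3. With probability bounded below, $Y$ is not small.}
Let $g=Vv$. This function is bounded and has a bounded gradient. It is not constant, because $Kv\ne0$. By \eqref{dual}, we have $(w^i,v)=S^i_t(g)/t$. Write $S^i_t(g)=N^i_t+R^i_t$ as in Lemma \ref{decomp}. An integration by parts shows that the martingales contribute to $Y$ the term
\[
Y_0=\int_T^{+\infty}T^\alpha t^{-1-\alpha}\dd(N^1-N^2)_t .
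\]
The remainders satisfy
\begin{equation}\label{rem}
\E|Y-Y_0|\le C\rho(x)/T\le CT^{-3/4}.
\end{equation}
The quadratic variation of $Y_0$ is at most $C/T$, so $\E Y_0^4\le CT^{-2}$. By independence, $\E Y_0^2\ge cT^{-2}\E\langle N^1\rangle_{2T}$.

To bound this from below, set $q_\mu=|\nabla Q_\mu g|^2$. Testing the Poisson equation with $g\,\Pi\mu$, we obtain
\[
e^{-2a}\mathrm{Var}_\lambda(g)\le\mathrm{Var}_{\Pi\mu}(g)=\langle\Pi\mu,\nabla Q_\mu g\cdot\nabla g\rangle\le\|\nabla g\|_\infty\langle\Pi\mu,q_\mu\rangle^{1/2}.
\]
Thus $\langle\Pi\mu,q_\mu\rangle\ge c$ for all $\mu$. By Lemma \ref{poisson}, a fixed multiple of the family $(q_\mu)$ satisfies the hypotheses of Lemma \ref{decomp}, and $\|q_{\mu_t}-q_{\mu_{[t]}}\|_\infty\le C/t$. It follows that
\[
\E\langle N^1\rangle_{2T}\ge2\E\int_T^{2T}q_{\mu^1_t}(X^1_t)\dd t-C\ge cT-C\rho(x).
\]
So $\E Y_0^2\ge c/T$ for large $T$. The Paley--Zygmund inequality and \eqref{rem} now provide $c_0,p,T_0>0$, independent of $\delta$, such that
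\[
\PP(|Y|\ge c_0T^{-1/2})\ge2p\qquad\text{for }T\ge T_0 .
\]
By \eqref{wbound} and Markov's inequality, we can fix $\delta$ so small that the right-hand side of \eqref{small} is less than $c_0T^{-1/2}$ with probability at least $1-p$. Then \eqref{small} fails with probability at least $p$. This proves \eqref{claim}.

\medskip
\emph{Step 4. Conclusion.}
We return to one solution with arbitrary initial data. The event in the statement of the proposition is contained in the union, over large integers $n_0$, of the events $\mathcal B=\bigcap_{n\ge n_0}\mathcal A_n$. By the Markov property and \eqref{claim}, for large $n$,
\[
\PP(\mathcal B\mid\mathcal F_n)\le\sqrt{1-p}\qquad\text{on }\{\rho(X_n)\le n^{1/4}\}.
\]
By \eqref{moment}, the probability of the last event tends to $1$. By L\'evy's zero-one law, $\PP(\mathcal B\mid\mathcal F_n)\to\mathbf 1_{\mathcal B}$ almost surely. Hence $\PP(\mathcal B)=0$.
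\end{proof}

\subsection{Stable points and local minimizers}

\noindent\textbf{Proof of Theorem \ref{selection}.}
(i) By Proposition \ref{two}(i), every unstable critical point has a neighborhood in $\C$ that contains $f_\infty$ with probability zero. Since $\C$ is a separable metric space, countably many of these neighborhoods cover all the unstable points.

(ii) Let $\eta_0$ be as in Lemma \ref{deterministic}(ii), and let $C_0$ be as in \eqref{error}. For $T'>T$ and $r_0>0$, consider the event
\[
\mathcal G=\{C_0\,\bd(\mu_{T'},f_*)\le\eta_0/2,\ \ \rho(X_{T'})\le r_0\}.
\]
Suppose first that $X$ is the $L_{f_*}$-diffusion. This is \eqref{SID} with $V$ replaced by $0$ and $U$ replaced by $U-\log f_*$, which again satisfies (A1). By Lemma \ref{BL}, its occupation measure converges to $f_*$. In view of \eqref{moment}, we can fix $r_0$ so that $\mathcal G$ has positive probability for this diffusion for all large $T'$. The two laws are equivalent on $[T,T']$, so $\PP(\mathcal G)>0$ as well.

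Now restart \eqref{SID} at time $T'$ and choose $\nu_{T'}=f_*$ in \eqref{nu}. Let $T'$ be large. On $\mathcal G$, Lemma \ref{BL} shows that $C_0\Xi\,(T')^{-\kappa}\le\eta_0/2$ with conditional probability at least $1/2$. In that case, \eqref{error} and Lemma \ref{deterministic}(ii) give $\|f_\infty-f_*\|\le\epsilon$.\hfill$\square$

\section{Rate of Convergence}

We begin with a pathwise alternative. Take $\nu_T=1$ and put $u=y-f_\infty$. Since $F$ is analytic on $1+H$, equation \eqref{ODE} becomes
\begin{equation}\label{lin}
u'=-A_{f_\infty}u+O(\|u\|^2)+\mathbf e .
\end{equation}
In this section, $P$ is the orthogonal projection onto $\ker A_{f_\infty}$ and $|\cdot|$ is the norm, both with respect to $(\cdot,\cdot)_{f_\infty}$. The constants may depend on the path.

\begin{lemma}\label{alternative}
Almost surely, either $\bd(\mu_t,f_\infty)=O(t^{-c})$ for some $c>0$, or
\[
\liminf_{t\to+\infty}(\log t)\,\bd(\mu_t,f_\infty)>0 .
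\]
\end{lemma}

\begin{proof}
By Theorem \ref{selection}, we may assume that $f_\infty$ is stable. Set
\[
\gamma'=\min\{\gamma(f_\infty),\kappa/2\},\qquad p=|Pu|,\qquad r=|(I-P)u|+e^{-\gamma's}.
\]
The functions $p$ and $r$ are locally Lipschitz and tend to $0$. By \eqref{error}, $\|\mathbf e\|\le Cr^2$. Hence \eqref{lin} gives, almost everywhere,
\[
|p'|\le C(p+r)^2,\qquad r'\le-\gamma'r+C(p+r)^2 .
\]
So there is $s_0$ such that $r'\le-\gamma'r/2$ and $(p-r)'>0$ for almost all $s\ge s_0$ at which $p\le2r$.

If $p\le r$ on $[s_0,+\infty)$, then $u$ decays exponentially in $s$. By \eqref{error}, the first alternative holds.

Otherwise $p>r$ at some time after $s_0$, and this inequality then persists. Therefore $p'\ge-4Cp^2$, which implies $p(s)\ge c/s$ for large $s$. For $v\in\ker A_{f_\infty}$, the function $v/f_\infty$ equals $-Vv$ up to a constant, so it is bounded and Lipschitz. Since the kernel is finite-dimensional,
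\[
p(s)\le C\,\bd(\nu_t,f_\infty)\le C\,\bd(\mu_t,f_\infty)+Ct^{-\kappa}.
\]
This is the second alternative.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rate}.}
If $f_\infty$ is of Morse--Bott type, then \eqref{LSI} holds with $\theta=1/2$. Assertion (i) follows from Lemma \ref{deterministic}(i) and \eqref{error}.

For (ii), write $\C$ as a countable union of submanifolds $\Sigma_j$, as in Lemma \ref{LS}. Let $\Sigma_j'$ be the set of points of $\Sigma_j$ that are stable and not of Morse--Bott type. At every $f_*\in\Sigma_j'$ we have $\dim\Sigma_j<\dim\ker A_{f_*}$, so Proposition \ref{two}(ii) applies with $\Sigma=\Sigma_j$ and $\ell=1/n$. For fixed $j$ and $n$, countably many of the resulting neighborhoods cover $\Sigma_j'$. Hence
\[
\PP\big(f_\infty\in\Sigma_j',\ \bd(\mu_t,f_\infty)=O(t^{-2/n})\big)=0\qquad\text{for all }j,n .
\]
Since $f_\infty$ is almost surely stable, Lemma \ref{alternative} proves (ii).

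It remains to show \eqref{sharp}. By \eqref{smooth}, \eqref{second} and \eqref{difference}, we have $\E\|\mathbf e(s)\|=O(e^{-s/2})$. Thus, almost surely,
\[
\int_0^{+\infty}e^{cs}\|\mathbf e(s)\|\dd s<+\infty\qquad\text{for every }c<1/2 .
\]
In case (i), we know that $\|u\|=O(e^{-c_1s})$ for some $c_1>0$. In \eqref{lin}, we integrate the equation for $Pu$ from $+\infty$ and use Duhamel's formula for $(I-P)u$. This gives $\|u\|=O(e^{-cs})$ for every $c<\min\{2c_1,1/2,\gamma(f_\infty)\}$. After finitely many repetitions, we reach any prescribed $c<\min\{1/2,\gamma(f_\infty)\}$.

Finally, write $S_t(g)=N_t+R_t$ as in Lemma \ref{decomp}, and let $\epsilon>0$. Since $\langle N\rangle_t\le Ct$, we have $N_t=O(t^{1/2+\epsilon})$ almost surely. By Chebyshev's inequality and the Borel--Cantelli lemma, $R_{t_k}=O(t_k^{1/2+\epsilon})$ almost surely. As $S_t(g)$ is Lipschitz in $t$, it follows that $S_t(g)=O(t^{1/2+\epsilon})$. Now \eqref{difference} yields \eqref{sharp}.\hfill$\square$

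\medskip
\noindent\textbf{Proof of Corollary \ref{atoms}.}
By Theorem \ref{selection}(i), we may assume that $f_*$ is stable. Since $f_*$ is not isolated, $\ker A_{f_*}\ne\{0\}$. On the event $\{f_\infty=f_*\}$, the convergence is polynomial by Theorem \ref{rate}(i). Proposition \ref{two}(ii), applied with $\Sigma=\{f_*\}$ and $\ell=1/n$ for all $n$, shows that this event has probability zero.\hfill$\square$

\appendix
\section{Useful tools}

The following classical results are due to {\L}ojasiewicz \cite{Lo}; see also \cite{BM}.

\begin{lemma}\label{loj}
\begin{itemize}
\item[(i)] If $\Gamma$ is real analytic near $0\in\mathbb{R}^n$, there are $\theta\in(0,1/2]$ and $C>0$ such that $|\Gamma(\xi)-\Gamma(0)|^{1-\theta}\le C|\nabla\Gamma(\xi)|$ near $0$.
\item[(ii)] The common zero set of finitely many real analytic functions on an open subset of $\mathbb{R}^n$ is a countable union of embedded analytic submanifolds.
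\end{itemize}
\end{lemma}

\begin{lemma}\label{poisson}
Let $\mu\in\mathcal P(M)$, and let $g$ be bounded and locally Lipschitz. There is a unique $u=Q_\mu g\in C^2(M)$ with bounded gradient such that $u(o)=0$ and $-L_\mu u=g-\langle\Pi\mu,g\rangle$. Moreover,
\[
\|\nabla Q_\mu g\|_\infty\le C\|g\|_\infty,\qquad
\|\nabla(Q_\mu g-Q_{\mu'}g)\|_\infty\le C\|\mu-\mu'\|_{\rm TV}\|g\|_\infty ,
\]
where $C$ depends only on $M$, $U$ and $V$.
\end{lemma}

\begin{proof}
Let $\pi=(\Pi\mu)\lambda$. Suppose that $u\in C^2(M)$ has bounded gradient and that $L_\mu u$ is constant. We integrate by parts against $\pi$ and then against $u\pi$, using cut-off functions if $M=\mathbb{R}^d$. This shows first that $L_\mu u=0$ and then that $\nabla u=0$. Uniqueness follows.

If $M$ is compact, the Fredholm alternative gives a solution with $\pi(u)=0$. The Poincar\'e constant of $\pi$ is uniform in $\mu$, because $\Pi\mu\in\D$. Hence $\|u\|\le C\|g\|_\infty$. The drift is uniformly bounded, so the $W^{2,p}$ estimate with $p>d$ gives $\|\nabla u\|_\infty\le C\|g\|_\infty$.

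If $M=\mathbb{R}^d$, we couple two $L_\mu$-diffusions started at $x$ and $x'$ by reflection \cite{LR}. Until they meet, their distance $r$ has martingale part $2\sqrt2$ times a real Brownian motion. Its drift is at most $k_3-k_1r$, where $k_3=k_2+2\sup|\nabla_xV|$. Define $\psi$ by $\psi(0)=0$ and
\[
\psi'(r)=\frac14\int_r^{+\infty}\exp\Big(\frac14\int_r^{r'}(k_3-k_1\tau)\dd\tau\Big)\dd r' .
\]
Then $0<\psi'\le C$ and $4\psi''+(k_3-k_1r)\psi'=-1$. By It\^o's formula, the expected coupling time is at most $\psi(|x-x'|)\le C|x-x'|$. Therefore the semigroup $(P_t)$ of $L_\mu$ satisfies
\[
\int_0^{+\infty}|P_tg(x)-P_tg(x')|\dd t\le C\|g\|_\infty|x-x'| .
\]
The measure $\pi$ is invariant and has a finite first moment. Thus $u=\int_0^{+\infty}(P_tg-\pi(g))\dd t$ is well defined, has Lipschitz constant at most $C\|g\|_\infty$, and solves the equation weakly.

In both cases $u\in C^2(M)$ by the Schauder theory, and we subtract $u(o)$. Finally, $-L_\mu(Q_\mu g-Q_{\mu'}g)$ differs by a constant from
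\[
\tilde g=-\nabla V(\mu-\mu')\cdot\nabla Q_{\mu'}g .
\]
The argument for uniqueness gives $Q_\mu g-Q_{\mu'}g=Q_\mu\tilde g$. The second estimate now follows from the first.
\end{proof}

\end{document}
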